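\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\title[Ekedahl-Oort strata with a supersingular point]{A direct proof of the criterion for an Ekedahl-Oort stratum to meet the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller and Shimada determined which Ekedahl-Oort strata of $\mathcal A_g$ meet the supersingular locus, by specializing a general non-emptiness theorem for affine Deligne-Lusztig varieties. We give a short proof of their criterion, for every $g$ and every odd $p$, which uses neither that theorem nor the structure theory behind it. Necessity is proved by following the Frobenius iterates of a single vector through a final filtration. Sufficiency is proved by an induction on alcoves, concluded by an averaging argument in Euclidean space.
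\end{abstract}

\maketitle

\section*{Introduction}

A principally polarized abelian variety in characteristic $p$ has two basic discrete invariants, the isomorphism type of its $p$-torsion and the isogeny type of its $p$-divisible group. They cut the moduli space into Ekedahl-Oort (EO) strata \cite{Oort} and Newton strata. In general neither invariant determines the other, and one would like to know which pairs of invariants occur together.

Let $p$ be an odd prime, let $\mathcal A_g$ be the moduli stack of $g$-dimensional principally polarized abelian varieties over $\mathbb F_p$, and let $\mathcal S_g$ be its supersingular locus. The EO strata meeting $\mathcal S_g$ were listed for $g=3,4$ in \cite{ST} and for $g=5$ in \cite{GLP}. For arbitrary $g$, Muller \cite{Muller} proved that a stratum meets $\mathcal S_g$ exactly when, in a certain directed graph, every ``bad'' vertex can be reached from a ``good'' one. Shimada \cite{Shimada} independently found an equivalent criterion in terms of a convex cone. Both authors deduce their result from a theorem of Schremmer \cite{Schremmer} on affine Deligne-Lusztig varieties, conjectured by Lim \cite{Lim}. Schremmer's theorem combines a comparison of Newton strata in Levi subgroups with the non-emptiness theorem of G\"ortz, He and Nie \cite{GHN}. The latter depends in turn on a Hodge-Newton decomposition extending that of \cite{GHKR}, and on the theory of minimal length elements of He and Nie \cite{HN}.

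The purpose of this paper is to prove Muller's criterion, recalled as Theorem \ref{thm:main}, without any of these results. Apart from Dieudonn\'e theory, we use only Oort's classification of the $p$-torsion, the Iwahori factorization in $\mathrm{Sp}_{2g}(\mathbb Q_p)$, and the fact that principally quasi-polarized $p$-divisible groups come from abelian varieties.

For necessity, we apply Frobenius repeatedly to one vector of the Dieudonn\'e module, divide by $p$ whenever possible, and record the position of the result in a final filtration. This position can only move along a cycle, which is a vertex of the graph, or backwards along an arrow. If it starts in an unreachable bad cycle, then divisions by $p$ are too rare for the slopes to be $1/2$. This argument is given in Section \ref{subsec:necessity}, and it is independent of Section \ref{Section2}.

For sufficiency, we show in Section \ref{Section2} that the Iwahori double coset of a monomial matrix $x$ contains a supersingular element, unless a certain system of linear inequalities has a solution. A minimal counterexample remains one when its alcove is moved from a point $z$ towards the point $xz$. If this is repeated, the displacement $xz-z$ converges. Either the limit solves the inequalities, or it is zero and $x$ is itself supersingular. In Section \ref{subsec:sufficiency} we read off from the graph that the inequalities have no solution.

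Several ideas come from earlier work. Proposition \ref{prop:existence} is a variant, for $\mathrm{GSp}_{2g}$, of the non-emptiness half of Theorem A of \cite{GHN}, and our inequalities are those of Shimada's cone together with one strict inequality. Lemma \ref{lem:crossing} is the reduction method of Deligne and Lusztig \cite{DL,GH}, used as in Section 4.4 of \cite{GHN}, where the scalar product computation in its proof also appears. The averaging is the classical Krasnosel'ski\u{\i}-Mann iteration. It plays the role of the gradient flow of \cite{HN}, see also \cite{Marquis}, but no minimal length element has to be found or described. Iterating $F$ and $V^{-1}$ along a final filtration in order to estimate slopes is an idea found in Harashita's work \cite{Har07}. The simplification comes from the one-vector argument, from the averaging, and from the strict inequality, which removes the case distinction on $\sigma$-supports made in \cite{Muller,Shimada}.

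\section{Ekedahl-Oort strata and cycle graphs}\label{Section1}

We fix an odd prime $p$, an integer $g\geq 1$ and an algebraically closed field $k$ of characteristic $p$. The Frobenius of $W(k)$ is denoted by $\sigma$. Dieudonn\'e modules are covariant.

\subsection{Final filtrations}

A principally quasi-polarized $p$-divisible group $X$ of dimension $g$ over $k$ amounts to a \textit{polarized Dieudonn\'e module}. This is a free $W(k)$-module $D$ of rank $2g$, with a $\sigma$-linear map $F$, a $\sigma^{-1}$-linear map $V$ and a perfect alternating form, such that
\begin{equation*}
    FV=VF=p,\qquad \langle Fm,m'\rangle=\sigma\langle m,Vm'\rangle .
\end{equation*}
It is \textit{supersingular} if all its slopes equal $1/2$. The reduction $D/pD=\mathbb D(X[p])$ is a \textit{polarized $\mathrm{BT}_1$-module}, that is, a symplectic $k$-vector space with semilinear maps $F,V$ which are adjoint in the same sense and satisfy $\mathrm{Ker}\,F=\mathrm{Im}\,V$ and $\mathrm{Ker}\,V=\mathrm{Im}\,F$.

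Fix $\delta\in\{0,1\}^g$. Its partial sums $\varphi_i=\delta_1+\cdots+\delta_i$ form an \textit{elementary sequence} in Oort's terminology. As in \cite{Muller}, put
\begin{equation*}
    P=\{i\mid\delta_i=1\},\qquad Z=\{i\mid\delta_i=0\},\qquad \varepsilon_i=2\delta_i-1,
\end{equation*}
and let $\pi\in\mathfrak S_g$ map $P$ increasingly onto $\{1,\ldots,|P|\}$ and $Z$ decreasingly onto $\{|P|+1,\ldots,g\}$. The standard polarized $\mathrm{BT}_1$-module $M_\delta$ over $\mathbb F_p$ has a symplectic basis $X_1,\ldots,X_g,Y_1,\ldots,Y_g$ with
\begin{equation*}
    FX_i=X_{\pi(i)}\ \ (i\in P),\qquad FX_i=Y_{\pi(i)}\ \ (i\in Z),\qquad FY_i=0\ \ (1\leq i\leq g),
\end{equation*}
and $V$ is the adjoint of $F$. The EO stratum $\mathcal A_{g,\delta}$ is the locally closed locus in $\mathcal A_g$ where the polarized Dieudonn\'e module of the $p$-torsion is geometrically isomorphic to $M_\delta$.

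It is convenient to double the set of indices. For $1\leq i\leq 2g$ write $i^*=2g+1-i$, and define $w\in\mathfrak S_{2g}$ by
\begin{equation*}
    w(i)=\pi(i)\ \ (i\in P),\qquad w(i)=\pi(i)^*\ \ (i\in Z),\qquad w(i^*)=w(i)^*.
\end{equation*}
Put $J=P\cup Z^*$, so that $\{1,\ldots,2g\}=J\sqcup J^*$, and let $\psi(i)=|J\cap\{1,\ldots,i\}|$. The permutation $w$ maps $J$ increasingly onto $\{1,\ldots,g\}$. Thus
\begin{equation}\label{eq:w-psi}
    i\in J\iff w(i)\leq g,\qquad\text{and}\qquad w(i)=\psi(i)\ \text{ for } i\in J.
\end{equation}
For $i\leq g$ we have $\psi(i)=\varphi_i$ and $\psi(2g-i)=g-i+\varphi_i$, so $\psi$ is Oort's final sequence.

\begin{definition}
A \textit{final filtration of type $\delta$} of a polarized $\mathrm{BT}_1$-module $N$ of dimension $2g$ is a complete flag $N_0\subset\cdots\subset N_{2g}$ such that $N_i^\perp=N_{2g-i}$ and $FN_i=N_{\psi(i)}$ for all $0\leq i\leq 2g$.
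\end{definition}

Oort's classification states that a polarized $\mathrm{BT}_1$-module over $k$ has a final filtration, that the type does not depend on the chosen filtration, and that the type determines the module up to isomorphism. See \cite{Oort}, Section 5 and Theorem 9.4, or \cite{PU}, Section 4. In $M_\delta$, put $f_i=X_i$ and $f_{i^*}=Y_i$ for $i\leq g$, and then $f'_i=f_{w(i)}$ for $i\leq 2g$. We have $Ff'_i=f'_{w(i)}$ for $i\in J$ and $Ff'_i=0$ otherwise, so the flag defined by $f'_1,\ldots,f'_{2g}$ is a final filtration of type $\delta$. Consequently,
\begin{equation}\label{eq:oort}
    N\simeq M_\delta\otimes k\iff N\text{ has a final filtration of type }\delta.
\end{equation}

\subsection{The cycle graph and the criterion}

The following notions are due to Muller. Fixed points of $\pi$ are counted among its cycles.

\begin{definition}
A cycle $C$ of $\pi$ is \textit{bad} if it meets $P$ and there is a map $t_C:C\to\{\pm1\}$, necessarily unique, such that
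\begin{equation*}
    t_C(\pi(i))=\varepsilon_i t_C(i)\ \ (i\in C),\qquad t_C(i)=1\ \ (i\in C\cap P).
\end{equation*}
The other cycles are \textit{good}. The \textit{cycle graph} $\Gamma_\delta$ has the cycles of $\pi$ as vertices. It has an arrow $C\to C'$ when $C'$ is bad and different from $C$, and there are $i\in C\cap P$ and $j\in C'\cap Z$ with $i<j$ and $t_{C'}(j)=1$. \textit{Condition $(*)_\delta$} asks that each bad cycle be the end of a directed path starting at a good cycle.
\end{definition}

In \cite{Muller} a bad cycle is also required to satisfy $\prod_{i\in C}\varepsilon_i=1$, which follows from the existence of $t_C$.

\begin{theorem}[\cite{Muller}, Theorem 1.7]\label{thm:main}
For every $\delta\in\{0,1\}^g$, the three statements below are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item Some principally quasi-polarized supersingular $p$-divisible group $X$ over $k$ satisfies $\mathbb D(X[p])\simeq M_\delta\otimes k$ as polarized $\mathrm{BT}_1$-modules.
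    \item The stratum $\mathcal A_{g,\delta}$ meets $\mathcal S_g$.
    \item Condition $(*)_\delta$ is satisfied.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is standard. If $\mathcal A_{g,\delta}\cap\mathcal S_g$ is non-empty, then it has a $k$-point, being of finite type over $\mathbb F_p$. Conversely, every principally quasi-polarized $p$-divisible group over $k$ is that of a principally polarized abelian variety, by \cite{Har10}, Proposition 5.3. The rest of the paper proves that (i) and (iii) are equivalent.

\section{Supersingular elements in Iwahori double cosets}\label{Section2}

This section does not involve $\delta$.

\subsection{The group theoretic setting}

Give $\mathbb Q_p^{2g}$, with basis $e_1,\ldots,e_{2g}$, the alternating form for which $s_i=\langle e_i,e_{i^*}\rangle$ is $1$ if $i\leq g$ and $-1$ if $i>g$, and $\langle e_i,e_j\rangle=0$ if $j\neq i^*$. Consider the space
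\begin{equation*}
    \mathscr A=\{z\in\mathbb R^{2g}\mid z_{i^*}=-z_i\text{ for all }i\}
\end{equation*}
with the standard scalar product $(\cdot\,,\cdot)$. A bar denotes the linear part of an affine map.

The \textit{affine roots} are the functions $z_i-z_j+n$ on $\mathscr A$, with $i\neq j$ and $n\in\mathbb Z$. The \textit{alcoves} are the connected components of the complement of their zero sets. For two alcoves $\fb,\fc$, let $\Delta(\fb,\fc)$ be the finite set of affine roots which are negative on $\fb$ and positive on $\fc$. If $\fb\neq\fc$, then some $\alpha\in\Delta(\fb,\fc)$ vanishes on a wall of $\fb$, and the reflection in this wall maps $\fb$ to an alcove $\fb'$ with $\Delta(\fb,\fb')=\{\alpha\}$.

Let $\mathcal N$ be the group of monomial symplectic similitudes whose non-zero entries lie in $\pm p^{\mathbb Z}$. It acts on $\mathscr A$ by isometries which permute the affine roots: if $x$ has multiplier $\pm p^{l}$ and $xe_i=\pm p^{n_i}e_{\rho(i)}$, then
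\begin{equation}\label{eq:action}
    (xz)_{\rho(i)}=z_i-n_i+l/2 .
\end{equation}
The \textit{Iwahori subgroup} of an alcove $\fb$ is
\begin{equation*}
    I_\fb=\{h\in\mathrm{Sp}_{2g}(\mathbb Q_p)\mid v_p(h_{ij})+z_i-z_j\geq0\text{ for all }i,j\},
\end{equation*}
where $z$ is any point of $\fb$. For the alcove $\fa=\{z_1>\cdots>z_{2g}>z_1-1\}$, it consists of the elements of $\mathrm{Sp}_{2g}(\mathbb Z_p)$ which are upper triangular modulo $p$. In terms of matrix units, put $u_{ij}(c)=1+c(E_{ij}-s_is_jE_{j^*i^*})$ for $j\neq i,i^*$, and $u_{ii^*}(c)=1+cE_{ii^*}$. The \textit{root subgroup} of $\alpha=z_i-z_j+n$ is $U_\alpha=u_{ij}(p^n\mathbb Z_p)$. We need three standard facts.
\begin{enumerate}[label=\textup{(I\arabic*)}]
    \item\label{I1} We have $xI_\fb x^{-1}=I_{x\fb}$ for $x\in\mathcal N$, and $U_\alpha\subseteq I_\fb$ if $\alpha$ is positive on $\fb$.
    \item\label{I2} The set $U_\alpha U_{-\alpha}U_\alpha$ contains an element $r_\alpha\in\mathcal N$ which acts on $\mathscr A$ as the reflection in the hyperplane $\alpha=0$.
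    \item\label{I3} If $\Delta(\fb,\fb')=\{\alpha\}$, then $I_{\fb'}\subseteq I_\fb U_\alpha$.
\end{enumerate}
The first is immediate from the definitions, and for the second one takes $r_\alpha=u_{ij}(p^n)u_{ji}(-p^{-n})u_{ij}(p^n)$. The third follows from the Iwahori factorization, see \cite{IM}, Section 2, or \cite{Tits}, 3.1.1. It expresses $I_{\fb'}$ as the product of its diagonal subgroup and of the groups $U_\beta$, where $\beta$ runs over the affine roots taking values in $(0,1)$ on $\fb'$, and one may order the factors so that $U_\alpha$ comes last. All the other factors lie in $I_\fb$.

\subsection{An existence criterion}

By a \textit{pair} $(x,\fb)$ we mean an element $x\in\mathcal N$ of multiplier $p$ together with an alcove $\fb$. Its \textit{length} is $|\Delta(\fb,x\fb)|$. We call the pair \textit{supersingular} if $I_\fb xI_\fb$ contains an element $b$ such that $b^{2q}=p^q$ for some $q\geq1$. This property of $b$ is invariant under conjugation.

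\begin{definition}\label{def:obstruction}
An \textit{obstruction} for $(x,\fb)$ is a vector $\xi\in\mathscr A$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
    \item $\bar x\xi=\xi$,
    \item $(\xi,xz-z)>0$ for some $z\in\mathscr A$,
    \item $\bar\alpha(\xi)\geq0$ for every $\alpha\in\Delta(\fb,x\fb)$.
\end{enumerate}
\end{definition}

Since $\bar x$ is orthogonal, (a) implies that the number in (b) does not depend on $z$.

\begin{proposition}\label{prop:existence}
A pair which has no obstruction is supersingular.
\end{proposition}

A \textit{minimal counterexample} will mean a pair which has no obstruction, is not supersingular, and has the least length among all such pairs.

\begin{lemma}\label{lem:crossing}
Let $(x,\fb)$ be a minimal counterexample, and let $\fc$ be an alcove with $\Delta(\fb,\fc)\subseteq\Delta(\fb,x\fb)$. Then $(x,\fc)$ is a minimal counterexample.
\end{lemma}

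\begin{proof}
We argue by induction on $|\Delta(\fb,\fc)|$, and may assume that $\fc\neq\fb$. Choose $\alpha\in\Delta(\fb,\fc)$ vanishing on a wall of $\fb$, and put $r=r_\alpha$, $\fb'=r\fb$ and $\beta=\alpha\circ x^{-1}$. Then
\begin{equation}\label{eq:Delta}
    \Delta(\fb',x\fb)=\Delta(\fb,x\fb)\setminus\{\alpha\},\qquad \Delta(x\fb,x\fb')=\{\beta\}.
\end{equation}
As $\alpha$ is positive on $x\fb$, \ref{I1} gives $U_\alpha x\subseteq xI_\fb$. Hence, by \ref{I3},
\begin{equation}\label{eq:inclusion}
    I_{\fb'}x\subseteq I_\fb xI_\fb .
\end{equation}
Every element of $I_{\fb'}xI_{\fb'}$ is conjugate to an element of $I_{\fb'}x$, so $(x,\fb')$ is not supersingular.

We claim that $\beta$ is negative on $\fb'$. Suppose that it is positive. Then $\alpha$ is positive on both $x^{-1}\fb'$ and $\fb'$, so $xU_\alpha\subseteq I_{\fb'}x$ and $U_\alpha\subseteq I_{\fb'}$. By \ref{I2},
\begin{equation*}
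    I_{\fb'}\,xr\,I_{\fb'}\subseteq I_{\fb'}\,xU_{-\alpha}\,I_{\fb'}.
\end{equation*}
Each element on the right is conjugate to an element of $I_{\fb'}xU_{-\alpha}$, and this set lies in $I_\fb xI_\fb$ by \eqref{eq:inclusion}, because $U_{-\alpha}\subseteq I_\fb$. So $(xr,\fb')$ is not supersingular either. Moreover $xr\fb'=x\fb$, and \eqref{eq:Delta} gives
\begin{equation}\label{eq:drop}
    \Delta(\fb',xr\fb')=\Delta(\fb,x\fb)\setminus\{\alpha\},\qquad
    \Delta(\fb',x\fb')=\Delta(\fb,x\fb)\setminus\{\alpha,-\beta\}.
\end{equation}
Both pairs are therefore shorter than $(x,\fb)$. By minimality, $(x,\fb')$ has an obstruction $\xi$ and $(xr,\fb')$ has an obstruction $\xi'$. We have
\begin{equation*}
    (\xi,\xi')=(\bar x\xi,\bar x\bar r\xi')=(\xi,\bar r\xi'),
\end{equation*}
which means that $\bar\alpha(\xi)\bar\alpha(\xi')=0$. Choose $\eta\in\{\xi,\xi'\}$ with $\bar\alpha(\eta)=0$, and let us check that $\eta$ is an obstruction for $(x,\fb)$. Condition (a) holds because $\bar r\eta=\eta$. For (b), take $z$ on the hyperplane $\alpha=0$, where $xrz=xz$. Finally (c) follows from \eqref{eq:drop}, since $\bar\beta(\eta)=\bar\alpha(\bar x^{-1}\eta)=0$. This contradiction proves the claim.

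By the claim and \eqref{eq:Delta}, the set $\Delta(\fb',x\fb')$ is obtained from $\Delta(\fb,x\fb)$ on replacing $\alpha$ with $\beta$. Since $\bar\alpha$ and $\bar\beta$ agree on the vectors fixed by $\bar x$, the pair $(x,\fb')$ has the same length and the same obstructions as $(x,\fb)$. It is thus a minimal counterexample. As $\Delta(\fb',\fc)=\Delta(\fb,\fc)\setminus\{\alpha\}$ is contained in $\Delta(\fb',x\fb')$, the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Suppose that $(x,\fb)$ is a minimal counterexample, and consider the affine map
\begin{equation*}
    T:\mathscr A\longrightarrow\mathscr A,\qquad Tz=z+\tfrac13(xz-z).
\end{equation*}
Its linear part is $\bar T=(2+\bar x)/3$. Since $\bar x$ is orthogonal, $\bar T$ is invertible, and its powers converge to the orthogonal projection onto the fixed space of $\bar x$. Choosing $z\in\fb$ outside countably many hyperplanes, we may assume that $T^nz$ lies in an alcove $\fb_n$ for every $n\geq0$. The point $T^{n+1}z$ is on the segment from $T^nz$ to $xT^nz$, so $\Delta(\fb_n,\fb_{n+1})\subseteq\Delta(\fb_n,x\fb_n)$. By Lemma \ref{lem:crossing}, every $(x,\fb_n)$ is a minimal counterexample.

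The displacements $d_n=xT^nz-T^nz$ satisfy $d_{n+1}=\bar Td_n$. Hence they converge to the projection $\nu$ of $d_0$ onto the fixed space of $\bar x$. There are only finitely many linear parts of affine roots, so we can fix $n$ such that $\bar\alpha(\nu)<0$ implies $\bar\alpha(d_n)<0$ for every affine root $\alpha$. Any $\alpha\in\Delta(\fb_n,x\fb_n)$ has $\bar\alpha(d_n)>0$, and therefore $\bar\alpha(\nu)\geq0$. Also $\bar x\nu=\nu$ and $(\nu,xz-z)=(\nu,\nu)$. Since $(x,\fb_n)$ has no obstruction, we must have $\nu=0$.

Let $q$ be the order of $\bar x$. Then $x^q$ acts on $\mathscr A$ as the translation by
\begin{equation*}
    x^qz-z=(1+\bar x+\cdots+\bar x^{q-1})d_0=q\nu=0 .
\end{equation*}
By \eqref{eq:action}, the matrix $x^q$ is diagonal with entries $\pm p^{q/2}$. Thus $x^{2q}=p^q$ and $(x,\fb)$ is supersingular, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{Section3}

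We return to the sequence $\delta$ and to the notation $w$, $J$, $\psi$ of Section \ref{Section1}.

\subsection{Necessity of condition $(*)_\delta$}\label{subsec:necessity}

Let $D$ be a polarized Dieudonn\'e module such that $N=D/pD$ has a final filtration $N_\bullet$ of type $\delta$. For $m\in D\setminus pD$, let $\deg m$ be the least $j$ such that the class $[m]\in N$ lies in $N_j$, and put
\begin{equation*}
    m^+=\begin{cases}Fm&\text{if }Fm\notin pD,\\ p^{-1}Fm&\text{if }Fm\in pD.\end{cases}
\end{equation*}
In the second case $Vm^+=m$, so in both cases $m^+\in D\setminus pD$.

\begin{lemma}\label{lem:step}
Let $j=\deg m$. At least one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
    \item $\deg m^+=w(j)$,
    \item $j\notin J$, and $\deg m^+=w(i)$ for some $i\in J$ with $i<j$.
\end{enumerate}
Moreover, $m^+=Fm$ if and only if $\deg m^+\leq g$.
\end{lemma}

\begin{proof}
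Note that $FN_j=FN_{j-1}+kF[m]$, and that $FN_j\neq FN_{j-1}$ exactly when $j\in J$.

Assume first that $F[m]\neq0$. Then $1\leq\deg m^+\leq\psi(j)\leq g$, so by \eqref{eq:w-psi} we have $\deg m^+=w(i)$ for some $i\in J$ with $i\leq j$. If $j\notin J$, this is (B). If $j\in J$, then $F[m]\notin FN_{j-1}=N_{\psi(j)-1}$, which gives (A).

Assume now that $F[m]=0$. Then $j\notin J$, so $j^*\in J$ and $\psi(j^*)=w(j)^*$. Since $F$ and $V$ are adjoint,
\begin{equation*}
    V^{-1}N_j=(FN_{j^*-1})^\perp=N_{w(j)},\qquad V^{-1}N_{j-1}=(FN_{j^*})^\perp=N_{w(j)-1}.
\end{equation*}
As $Vm^+=m$, we obtain $\deg m^+=w(j)>g$.
\end{proof}

\begin{proposition}\label{prop:necessity}
If $(*)_\delta$ fails, then $D$ is not supersingular.
\end{proposition}

\begin{proof}
Let $\mathcal U\neq\emptyset$ be the set of bad cycles which cannot be reached from a good cycle, and put
\begin{equation*}
    R=\bigcup_{C\in\mathcal U}\Big(\{i\in C\mid t_C(i)=1\}\cup\{i^*\mid i\in C,\ t_C(i)=-1\}\Big).
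\end{equation*}
By the definition of a bad cycle, $R$ is a union of cycles of $w$, each of which meets $P$, and the elements of $R$ larger than $g$ lie in $Z^*\subseteq J$. Furthermore,
\begin{equation}\label{eq:closed}
    j\in R\setminus J,\quad i\in J,\quad i<j\qquad\Longrightarrow\qquad i\in R.
\end{equation}
Indeed, such a $j$ lies in $C'\cap Z$ for some $C'\in\mathcal U$, with $t_{C'}(j)=1$, and $i$ lies in $P$. The cycle $C$ of $\pi$ containing $i$ is either equal to $C'$ or has an arrow to $C'$. So $C\in\mathcal U$, and $t_C(i)=1$.

Choose $m_0\in D\setminus pD$ with $\deg m_0\in R$, and put $m_{n+1}=m_n^+$ and $j_n=\deg m_n$. By Lemma \ref{lem:step} and \eqref{eq:closed}, every $j_n$ lies in $R$. Call $j_n$ \textit{low} if $j_n\leq g$, and \textit{high} otherwise. A high term lies in $J$, so it is followed by the low term $w(j_n)$.

We claim that two consecutive low terms occur infinitely often. If not, then for every large $n$ either $j_n$ or $j_{n+1}$ is high. Each of these possibilities excludes (B), so $j_{n+1}=w(j_n)$ for every large $n$. The sequence then runs through a cycle of $w$ in $R$, and so it visits $P$ infinitely often. But if $j_n\in P$, then $j_n$ and $w(j_n)$ are both low. This proves the claim.

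It follows that the number $h_n$ of high terms among $j_1,\ldots,j_n$ satisfies $n-2h_n\to+\infty$. By the last assertion of Lemma \ref{lem:step}, we have $F^nm_0=p^{h_n}m_n$, with $m_n\notin pD$. If $D$ were supersingular, then by the Dieudonn\'e-Manin theorem $D[1/p]$ would contain a lattice stable under $p^{-1}F^2$. There would then be a constant $c$ with $F^{2n}D\subseteq p^{n-c}D$ for all $n$. This gives $2n-2h_{2n}\leq 2c$ for all $n$, a contradiction.
\end{proof}

\subsection{Sufficiency of condition $(*)_\delta$}\label{subsec:sufficiency}

Define $x_\delta\in\mathcal N$ by
\begin{equation*}
    x_\delta e_i=e_{w(i)},\qquad x_\delta e_{i^*}=s_i\,p\,e_{w(i^*)}\qquad(i\in J).
\end{equation*}
It has multiplier $p$. By \eqref{eq:action}, the coordinate $(x_\delta z)_{w(i)}$ equals $z_i+\frac12$ if $i\in J$, and $z_i-\frac12$ otherwise.

\begin{lemma}\label{lem:no-obstruction}
If $(*)_\delta$ holds, then $(x_\delta,\fa)$ has no obstruction.
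\end{lemma}

\begin{proof}
Let $\xi$ be an obstruction. Condition (a) says that $\xi_{w(i)}=\xi_i$ for all $i$, that is,
\begin{equation}\label{eq:fixed}
    \xi_{\pi(i)}=\varepsilon_i\xi_i\qquad(1\leq i\leq g).
\end{equation}
Summing over $i$, we get $\sum_{i\in Z}\xi_i=0$. Condition (b) at $z=0$ reads $\sum_{i\leq g}\xi_i>0$, so $\xi_i\neq0$ for some $i\in P$.

Let $i\in J$ and $j\notin J$ with $i<j$. The affine root $\alpha=z_{w(i)}-z_{w(j)}-1$ is negative on $\fa$, while $\alpha(x_\delta z)=z_i-z_j>0$ for $z\in\fa$. So (c) gives $\xi_i\geq\xi_j$. Taking $i\in P$, and either $j=i^*$ or $j\in Z$, we find
\begin{equation}\label{eq:inequalities}
    \xi_i\geq0\quad(i\in P),\qquad \xi_i\geq\xi_j\quad(i\in P,\ j\in Z,\ i<j).
\end{equation}

By \eqref{eq:fixed}, $|\xi_i|$ is constant on each cycle of $\pi$. Let $\mathcal U\neq\emptyset$ be the set of cycles which meet $P$ and on which this constant is non-zero. By \eqref{eq:fixed} and \eqref{eq:inequalities}, every $C\in\mathcal U$ is bad, with $t_C(i)=\mathrm{sgn}(\xi_i)$. If an arrow $C\to C'$ with $C'\in\mathcal U$ is given by $i\in C\cap P$ and $j\in C'\cap Z$, then $\xi_i\geq\xi_j>0$, so $C\in\mathcal U$. Hence no path leads from a good cycle to $\mathcal U$, contrary to $(*)_\delta$.
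\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (i) $\Rightarrow$ (iii) follows from \eqref{eq:oort} and Proposition \ref{prop:necessity}.

Assume (iii). By Lemma \ref{lem:no-obstruction} and Proposition \ref{prop:existence}, there are $b\in I_\fa x_\delta I_\fa$ and $q\geq1$ with $b^{2q}=p^q$. The similitude $b$ has multiplier $p$, and both $b$ and $pb^{-1}$ have entries in $\mathbb Z_p$. Thus $F=b\sigma$ and $V=pb^{-1}\sigma^{-1}$ make $D=W(k)^{2g}$ a polarized Dieudonn\'e module. It is supersingular, because $F^{2q}D=p^qD$. Let $N_i\subseteq D/pD$ be the span of $e_1,\ldots,e_i$, so that $N_i^\perp=N_{2g-i}$. Each $N_i$ is stable under $\sigma$ and $I_\fa$, and $x_\delta N_i=N_{\psi(i)}$ by \eqref{eq:w-psi}. Therefore $FN_i=N_{\psi(i)}$, and \eqref{eq:oort} gives $D/pD\simeq M_\delta\otimes k$. This proves (i). The equivalence of (i) and (ii) was recalled in Section \ref{Section1}.
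\end{proof}

\begin{remark}
Since $b$ has entries in $\mathbb Z_p$, the $p$-divisible group in (i), with its quasi-polarization, can always be chosen to descend to $\mathbb F_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem{GHKR} U. G\"ortz, T. Haines, R. Kottwitz and D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010), 1339--1382.

\bibitem{GH} U. G\"ortz and X. He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010), 1009--1028.

\bibitem{GHN} U. G\"ortz, X. He and S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 647--665; arXiv:1211.3784.

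\bibitem{GLP} S. R. Groen, E. Lupoian and M. Parker, \emph{Intersections of the Ekedahl-Oort and Newton strata of $\mathcal A_5$}, arXiv:2509.19878.

\bibitem{Har07} S. Harashita, \emph{Ekedahl-Oort strata and the first Newton slope strata}, J. Algebraic Geom. \textbf{16} (2007), 171--199.

\bibitem{Har10} S. Harashita, \emph{Generic Newton polygons of Ekedahl-Oort strata: Oort's conjecture}, Ann. Inst. Fourier \textbf{60} (2010), 1787--1830.

\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem{Lim} D. G. Lim, \emph{Nonemptiness of single affine Deligne-Lusztig varieties}, arXiv:2302.04976.

\bibitem{Marquis} T. Marquis, \emph{Cyclically reduced elements in Coxeter groups}, arXiv:1812.02543.

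\bibitem{Muller} J. Muller, \emph{Ekedahl-Oort strata meeting the supersingular locus}, arXiv:2609.15024.

\bibitem{Oort} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, Moduli of abelian varieties (Texel Island, 1999), Progr. Math. \textbf{195}, Birkh\"auser, 2001, 345--416.

\bibitem{PU} R. Pries and D. Ulmer, \emph{On $\mathrm{BT}_1$ group schemes and Fermat Jacobians}, arXiv:2010.15160.

\bibitem{Schremmer} F. Schremmer, \emph{Newton strata in Levi subgroups}, arXiv:2305.00683.

\bibitem{Shimada} R. Shimada, \emph{The number of Ekedahl-Oort strata intersecting the supersingular locus in the Siegel modular variety}, arXiv:2609.27198.

\bibitem{ST} R. Shimada and T. Takamatsu, \emph{On the supersingular locus of the Siegel modular variety of genus $3$ or $4$}, 2024.

\bibitem{Tits} J. Tits, \emph{Reductive groups over local fields}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

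\end{thebibliography}

\end{document}
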